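\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\boxi}{\operatorname{box}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rt}{\hat 0}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Boxicity of Power Graphs of Finite Groups\\ Beyond the Nilpotent Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
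\maketitle

\begin{abstract}
The \emph{boxicity} $\boxi(\Gamma)$ of a graph $\Gamma$ is the least dimension in which its adjacencies can be realised by intersections of axis-parallel boxes. The \emph{power graph} $\Pow(G)$ of a finite group $G$ joins each element to its other powers. Chandran, Ghosh and Sahoo computed $\boxi(\Pow(G))$ for nilpotent $G$. We study all finite groups.

We find the exact boxicity of the comparability graph of every product of rooted trees. This gives an upper bound for every finite group. The bound is exact for all coprime direct products of groups whose elements have prime power order, a class that contains the nilpotent groups, and for all large direct powers of any finite group. If $b$ is the largest boxicity of the power graph of a cyclic subgroup of $G$, we prove that $b\le\boxi(\Pow(G))=O((b+1)^2)$, with a linear bound when the Fitting height is bounded. No linear bound holds in general: for the symmetric and alternating groups of degree $n$ the boxicity is $\Theta((n/\log n)^{2/3})$, while for their solvable subgroups it is $O((n/\log n)^{1/2})$. Finally, computing the exact value from permutation generators is NP-hard, already for supersolvable groups.
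\end{abstract}

\section{Introduction}

Graphs, posets and groups are finite throughout, and graphs are simple and undirected. A \emph{box} in $\R^d$ is a product of $d$ closed intervals.

\begin{definition}
The \emph{boxicity} $\boxi(\Gamma)$ is the least $d\ge0$ for which the vertices of $\Gamma$ can be assigned boxes in $\R^d$ so that two boxes meet exactly when their vertices are adjacent. Complete graphs have boxicity $0$.
\end{definition}

This parameter goes back to Roberts~\cite{Roberts}. On comparability graphs it is closely tied to order dimension~\cite{ABC}. The \emph{power graph} $\Pow(G)$ of a group $G$, introduced in~\cite{CGSen}, has vertex set $G$, and two distinct elements are adjacent when one lies in the cyclic subgroup generated by the other. It is governed by the poset $\C(G)$ of cyclic subgroups of $G$.

Chandran and Ghosh~\cite{CG} estimated $\boxi(\Pow(G))$ for cyclic groups and asked what happens for arbitrary finite groups. The strongest answer that we know of is the theorem below. To state it, write
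\[
\exp(G)=\prod_p p^{e_p},\qquad E(G)=\sum_p e_p,\qquad M(G)=\max_p e_p .
\]
For a rooted tree poset $T$, let $h_k(T)$ be the largest depth of a node with $k$ pairwise incomparable strict descendants, or $-\infty$ if there is no such node.

\begin{theorem}[Chandran, Ghosh and Sahoo~\cite{CGS}]\label{thm:old}
Let $G\ne1$ be nilpotent, with $t$ noncyclic Sylow subgroups of odd order. Let $m$ be the largest $e_p$ with $p$ odd, or $0$ if $G$ is a $2$-group. Then
\[
\boxi(\Pow(G))=E(G)-M(G)+t+\eta,
\]
where $\eta=1$ if the Sylow $2$-subgroup $Q$ is noncyclic and $h_3(\C(Q))\ge\min\{e_2,m\}-1$, and $\eta=0$ otherwise.
\end{theorem}

In this paper we extend Theorem~\ref{thm:old} and take up the question of~\cite{CG} with no hypothesis on the group.

\subsection{Our Results}

\subsubsection{Exact boxicity for products of trees, and a bound for every group}

For nilpotent $G$, the poset $\C(G)$ is a product of rooted trees whose branching is restricted by group theory. Our first theorem allows arbitrary trees.

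\begin{definition}\label{def:phi}
For a rooted tree poset $T$ of height $e(T)$, put
\[
\beta(T)=\max\{0,\ h_2(T)+1,\ h_3(T)+2\},\qquad w(T)=\max\{e(T),\beta(T)\}.
\]
Given trees $T_1,\dots,T_r$, number them so that $w(T_1)$ is largest, and put
\[
\Phi(T_1,\dots,T_r)=w(T_2)+\dots+w(T_r)+\varepsilon .
\]
Here $\varepsilon=1$ if $\beta(T_1)\ge1$ and every $i\ge2$ satisfies $w(T_i)<\beta(T_1)$ or $w(T_i)=\beta(T_i)=\beta(T_1)$. Otherwise $\varepsilon=0$.
\end{definition}

\begin{theorem}\label{thm:trees}
For all rooted tree posets $T_1,\dots,T_r$,
\[
\boxi(\Comp(T_1\times\dots\times T_r))=\Phi(T_1,\dots,T_r).
\]
\end{theorem}

In particular, $\Phi$ does not depend on how ties are broken in the numbering. Let $\pi(G)$ be the set of prime divisors of $|G|$, and let $\rho(G)=|\pi(G)|$.

\begin{theorem}\label{thm:groups}
Let $G\neq1$ be a group. Partition $\pi(G)$ into sets $\pi_1,\dots,\pi_r$ so that no element has order $pq$ with $p\ne q$ in the same set; singletons always qualify. Let $T_i$ be the poset of cyclic $\pi_i$-subgroups of $G$. Then each $T_i$ is a rooted tree poset, and
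\[
\boxi(\Pow(G))\le\Phi(T_1,\dots,T_r).
\]
Equality holds if $G$ has a subgroup $H_1\times\dots\times H_r$, where $H_i$ is a $\pi_i$-group and $\C(H_i)$ has the same values of $w$ and $\beta$ as $T_i$.
\end{theorem}

This determines the boxicity for every direct product of groups of pairwise coprime orders in which each factor has only elements of prime power order. Possible factors include $S_4$, $A_5$, $A_6$ and $\mathrm{PSL}_2(7)$. When all factors are $p$-groups we recover Theorem~\ref{thm:old} (see Remark~\ref{rem:old}).

\begin{corollary}\label{cor:exp}
Let $G\ne1$, and let $s(G)$ count the primes in $\pi(G)$ for which $G$ has no normal cyclic Sylow subgroup. Then
\[
\boxi(\Pow(G))\le E(G)-M(G)+s(G).
\]
Moreover, $\boxi(\Pow(G^k))=E(G)-M(G)+\rho(G)$ for every $k\ge3\rho(G)$.
\end{corollary}

\subsubsection{Comparison with cyclic subgroups}

Let $b(G)$ be the maximum of $\boxi(\Pow(X))$ over the cyclic subgroups $X$ of $G$. By Theorem~\ref{thm:old} it can be read off from the element orders. Clearly $b(G)\le\boxi(\Pow(G))$. All implied constants in this paper are absolute.

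\begin{theorem}\label{thm:local}
Let $G$ be a group and $b=b(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\boxi(\Pow(G))=O((b+1)^2)$.
\item If $G$ is solvable, then $\boxi(\Pow(G))=O((b+1)^{3/2})$.
\item If $G$ is solvable of Fitting height $h$, then $\boxi(\Pow(G))\le h(3b+2)$.
\end{enumerate}
\end{theorem}

\subsubsection{Symmetric and alternating groups}

One might hope that the nilpotent subgroups determine the boxicity up to a constant factor. Even the solvable subgroups do not.

\begin{theorem}\label{thm:sym}
As $n\to\infty$, both $\boxi(\Pow(A_n))$ and $\boxi(\Pow(S_n))$ are
\[
\Theta\bigl((n/\log n)^{2/3}\bigr).
\]
Every solvable subgroup $H\le S_n$ satisfies $\boxi(\Pow(H))=O((n/\log n)^{1/2})$.
\end{theorem}

Thus $(n/\log n)^{2/3}$ is the order of the maximum over all permutation groups of degree $n$, and the exponent $2$ in Theorem~\ref{thm:local}(i) cannot be lowered below $4/3$.

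\subsubsection{Hardness of the exact value}

\begin{theorem}\label{thm:np}
Given generators of a permutation group $G$, it is NP-hard to compute $\boxi(\Pow(G))$. This remains true for supersolvable metabelian groups with elementary abelian Sylow subgroups.
\end{theorem}

The form of the input matters here. When a power graph is given explicitly, no isomorphism-invariant problem about it is NP-complete unless the Exponential Time Hypothesis fails~\cite{DDG}.

We do not obtain an exact formula for every finite group. By Theorem~\ref{thm:np}, no such formula can be evaluated in polynomial time from generators unless $\mathrm P=\mathrm{NP}$. We leave open the best exponent in Theorem~\ref{thm:local}(i), and whether a linear bound holds for all solvable groups.

\medskip
\noindent\textit{Overview of the methods used:}
The lower bound in~\cite{CGS} combines the Van Kampen obstruction with graph joins. We use one application of Tucker's lemma instead, which also detects binary branching. The Borsuk--Ulam theorem was applied to boxicity earlier by Chandran and Sahoo~\cite{CS}, for Kneser graphs. Our interval constructions for trees extend those of~\cite{CG,CGS} for adding a chain and for a tree times a chain. Theorem~\ref{thm:local} uses cover-free families, as in work on the dimension of subset and divisibility orders~\cite{Kierstead,SV}.

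The lower bound for $A_n$ adapts Dushnik's argument~\cite{Dushnik} for two levels of the Boolean lattice. The new difficulty is that the cycles we combine need disjoint supports and distinct prime lengths. The topological Tverberg theorem provides the supports, and Drisko's theorem on rainbow matchings provides the lengths.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:top} prepares the two topological tools. Theorem~\ref{thm:trees} is proved in Section~\ref{sec:trees}. Section~\ref{sec:groups} treats arbitrary groups, Section~\ref{sec:sym} treats symmetric and alternating groups, and Section~\ref{sec:np} contains the hardness proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions on Posets}

Products of posets are ordered coordinatewise, and $\Comp(P)$ is the graph on $P$ that joins distinct comparable elements. A \emph{rooted tree poset}, or \emph{tree}, is a poset $T$ with a least element $\rt$ in which the elements below any node form a chain. The \emph{depth} $|u|$ of a node is the number of elements strictly below it, and the height $e(T)$ is the largest depth. Descendants of a node lie above it. We write $T[z]=\{u\in T:u\ge z\}$.

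The following facts are immediate from Definition~\ref{def:phi}.
\begin{enumerate}[label=(T\arabic*)]
\item $\beta(T)=0$ if and only if $T$ is a chain, and always $\beta(T)\le e(T)+1$.
\item If $\beta(T)\le1$, then $T$ is a union of at most two chains that share only $\rt$.
\item $\beta(T[z])\le\max\{0,\beta(T)-|z|\}$ and $w(T[z])\le w(T)-|z|$.
\end{enumerate}

\subsection{Basics on Group Theory and Power Graphs}

Generators of the same cyclic subgroup can be given the same box, so $\boxi(\Pow(G))=\boxi(\Comp(\C(G)))$; see~\cite{CG,CGS}. For $X\in\C(G)$, let $X_p$ be its Sylow $p$-subgroup, of order $p^{v_p(X)}$. Then $X\le Y$ if and only if $X_p\le Y_p$ for every $p$. If $H$ and $H'$ have coprime orders, then $\C(H\times H')\cong\C(H)\times\C(H')$. The cyclic case of Theorem~\ref{thm:old} gives
\begin{equation}\label{eq:b}
b(G)=\max_{X\in\C(G)}\Bigl(\sum_p v_p(X)-\max_p v_p(X)\Bigr).
\end{equation}
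Let $\sigma(G)$ be the largest number of distinct primes dividing an element order. By~\eqref{eq:b}, $\sigma(G)\le b(G)+1$. We need the following known bounds in a weak form only.

\begin{theorem}\label{thm:rho}
Every group satisfies $\rho(G)=O(\sigma(G)^5)$ \textup{(Moret\'o~\cite{Moreto})}. Every solvable group satisfies $\rho(G)=O(\sigma(G))$ \textup{(Keller~\cite{Keller}; see also~\cite{JK})}.
\end{theorem}

The first bound depends on the classification of finite simple groups. It is used only for Theorem~\ref{thm:local}(i).

\subsection{Basics on Boxicity}

An \emph{interval supergraph} of $\Gamma$ is given by an assignment of closed intervals to the vertices under which adjacent vertices receive intersecting intervals. It \emph{separates} a pair if their intervals are disjoint. Unbounded intervals are allowed, since they can be truncated. We have $\boxi(\Gamma)\le d$ if and only if $d$ interval supergraphs together separate all nonadjacent pairs~\cite{Roberts}. Boxicity does not increase on passing to an induced subgraph.

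The nodes $u$ of a tree can be given intervals $J(u)$ of positive length so that $J(v)\subseteq J(u)$ when $u\le v$, and incomparable nodes receive disjoint intervals. To see this, recursively give the children of $u$ disjoint subintervals of $J(u)$. In particular $\boxi(\Comp(T))\le1$.

\section{The Topological Tools}\label{sec:top}

\subsection{Tucker's Lemma and Products of Trees}

A \emph{symmetric $(c-1)$-sphere} is a simplicial complex with a simplicial involution $F\mapsto-F$ that is equivariantly homeomorphic to $S^{c-1}$ with the antipodal map. For $c=0$ we take $\{\emptyset\}$. The join of a symmetric $(c-1)$-sphere and a symmetric $(c'-1)$-sphere is a symmetric $(c+c'-1)$-sphere. We use the following form of the Borsuk--Ulam theorem.

\begin{theorem}[Tucker's lemma, see~\cite{Matousek}]\label{thm:tucker}
Let the nonempty faces of a symmetric $(c-1)$-sphere have labels $\tau(F)\in\{\pm1,\dots,\pm m\}$. Suppose that $\tau(-F)=-\tau(F)$ for all $F$, and that $\tau(F)\ne-\tau(F')$ whenever $F\subseteq F'$. Then $m\ge c$.
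\end{theorem}

\begin{definition}\label{def:system}
Let $c\ge0$ and $k\ge1$. A \emph{$(c,k)$-system} in a tree $T$ assigns a pair $(u_F,v_F)\in T\times T$ to each face $F$ of some symmetric $(c-1)$-sphere, subject to these conditions:
\begin{enumerate}[label=(\alph*)]
\item $u_\emptyset=v_\emptyset=\rt$, and $u_F\ne v_F$ for $F\ne\emptyset$;
\item $(u_{-F},v_{-F})=(v_F,u_F)$;
\item if $F\subseteq F'$, then $u_F\le u_{F'}$ and $v_F\le v_{F'}$;
\item if $u_F$ and $v_F$ are distinct and comparable, the smaller has depth at most $k-2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:system}
If $T_i$ has a $(c_i,k)$-system for each $i\in[r]$, then
\[
\boxi(\Comp(T_1\times\dots\times T_r))\ge c_1+\dots+c_r-k+1 .
\]
\end{lemma}

\begin{proof}
Fix a box representation in $\R^d$, and form the join of the $r$ spheres. A nonempty face $F=F_1\cup\dots\cup F_r$ determines two distinct elements $x_F=(u_{F_i})_i$ and $y_F=(v_{F_i})_i$ of the product. Label $F$ as follows.
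\begin{itemize}
\item If $x_F>y_F$, put $\tau(F)=1+\max_i|v_{F_i}|$. If $x_F<y_F$, put $\tau(F)=-(1+\max_i|u_{F_i}|)$. By (a) and (d), $1\le|\tau(F)|\le k-1$.
\item Otherwise, let $s$ be the first coordinate in which the boxes of $x_F$ and $y_F$ have disjoint intervals. Put $\tau(F)=k-1+s$ if the interval of $x_F$ is on the left, and $\tau(F)=-(k-1+s)$ if it is on the right.
\end{itemize}
By (b), $\tau(-F)=-\tau(F)$. Suppose that $F\subseteq F'$ have opposite labels. By symmetry we may assume $\tau(F)=j>0$.

If $j\le k-1$, choose $i$ with $F_i\ne\emptyset$ and $|v_{F_i}|=j-1$. Then $u_{F'_i}\ge u_{F_i}>v_{F_i}$, so $|u_{F'_i}|\ge j$. This gives $\tau(F')\le-(j+1)$, a contradiction.

If $j=k-1+s$, then in coordinate $s$ the interval of $x_F$ is left of that of $y_F$, and the interval of $y_{F'}$ is left of that of $x_{F'}$. By (c), the intervals of $x_F$ and $x_{F'}$ meet, and so do those of $y_F$ and $y_{F'}$. A common point of the first two would be both smaller and larger than a common point of the last two, which is impossible.

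Theorem~\ref{thm:tucker} now gives $k-1+d\ge\sum_ic_i$.
\end{proof}

\subsection{Tverberg Points with Large Supports}

Let $\Delta=\{z\in\R_{\ge0}^n:\sum_sz_s=1\}$, and write $\supp z=\{s:z_s>0\}$.

\begin{theorem}[B\'ar\'any, Shlosman and Sz\H{u}cs~\cite{BSS}]\label{thm:tverberg}
Let $k$ be prime and $n\ge(k-1)(D+1)+1$. Every continuous map $\Delta\to\R^D$ takes the same value at some $k$ points with pairwise disjoint supports.
\end{theorem}

We need the supports to be large. We force this by adding coordinates, in the spirit of~\cite{BFZ,Frick}.

\begin{lemma}\label{lem:tverberg}
Let $k$ be prime, let $x,t$ be positive integers, and let $n\ge k(2x+t+2)$. Write $\zeta(z)$ for the $x$-th largest coordinate of $z$. For every continuous $f:\Delta\to\R^t$, there are points $z^1,\dots,z^k$ with pairwise disjoint supports such that
\[
f(z^1)=\dots=f(z^k)\qquad\text{and}\qquad\zeta(z^1)=\dots=\zeta(z^k)>0 .
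\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:tverberg} to the map whose $t+1+2x$ coordinates are $f$, $\zeta$, and the moments $\sum_sz_ss^l$ for $1\le l\le2x$. Suppose $\zeta(z^1)=0$. Then $P(s)=\prod_{u\in\supp z^1}(s-u)^2$ has degree less than $2x$, so $\sum_sz^1_sP(s)=\sum_sz^2_sP(s)$. The left side is zero and the right side is positive, a contradiction.
\end{proof}

\section{The Boxicity of Products of Rooted Tree Posets}\label{sec:trees}

\subsection{Systems in a Single Tree}

\begin{lemma}\label{lem:exist}
A tree $T$ has a $(c,k)$-system if $0\le c\le\min\{e(T),k-1\}$, or if $1\le c\le\min\{\beta(T),k\}$.
\end{lemma}

\begin{proof}
Take a chain $t_0<\dots<t_m$ with $|t_j|=j$. Let $O_m$ be the boundary of the cross-polytope with vertices $\pm1,\dots,\pm m$. Give a nonempty face the pair $(t_j,t_{j-1})$ if its vertex of largest absolute value is $+j$, and the pair $(t_{j-1},t_j)$ if it is $-j$. For $m\le k-1$ this is an $(m,k)$-system, which settles the first case.

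In the second case, either $c\le h_2(T)+1$ or $c=h_3(T)+2$, since $h_3(T)\le h_2(T)$. We use a join $O_m*L$. Faces that miss $L$ keep the pairs just defined. A face that meets $L$ receives a pair determined by its part in $L$, with both entries at least $t_m$.

If $c\le h_2(T)+1$, take $m=c-1$, and choose $t_m$ with incomparable strict descendants $a_1,a_2$. Let $L$ consist of two antipodal vertices, with pairs $(a_1,a_2)$ and $(a_2,a_1)$.

If $c=h_3(T)+2$, take $m=c-2$, and choose $t_m$ with pairwise incomparable strict descendants $a_1,a_2,a_3$. Let $L$ be the hexagon with vertices $\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$ and edges $\{\alpha_i,-\alpha_j\}$ for $i\ne j$. Give $\alpha_i$ the pair $(a_i,t_m)$, give $-\alpha_j$ the pair $(t_m,a_j)$, and give the edge between them the pair $(a_i,a_j)$.

In both constructions (a)--(c) hold. The smaller entry of a comparable pair of distinct nodes has depth at most $c-2\le k-2$, so (d) holds as well.
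\end{proof}

\subsection{Adding a Tree Coordinate}

Two nonadjacent vertices of $\Comp(P\times T)$ either have incomparable first coordinates, or have incomparable second coordinates, or form a \emph{crossed pair}
\[
\{(u,v^+),(u^+,v)\}\qquad\text{with }u<u^+\text{ and }v<v^+ .
\]

\begin{lemma}\label{lem:glue}
Fix $j\ge0$. For each node $z\in T$ of depth $j$, let $I_z$ be an interval supergraph of $\Comp(P\times T[z])$. Then one interval supergraph of $\Comp(P\times T)$ separates all pairs separated by some $I_z$, and all pairs whose second coordinates are incomparable and lie in no common $T[z]$.
\end{lemma}

\begin{proof}
Truncate and rescale $I_z$ so that it lies inside $J(z)$. For $|v|<j$, give $(u,v)$ the interval $J(v)$. The claims follow from the nesting and disjointness of the intervals $J(\cdot)$.
\end{proof}

We call this operation \emph{gluing at depth $j$}.

\begin{lemma}\label{lem:add}
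For every poset $P$ and tree $T$,
\[
\boxi(\Comp(P\times T))\le\boxi(\Comp(P))+w(T).
\]
\end{lemma}

\begin{proof}
A representation of $\Comp(P)$, applied to first coordinates, separates the pairs with incomparable first coordinates. We show by induction on $w=w(T)$ that $w$ interval supergraphs separate all crossed pairs and all pairs with incomparable second coordinates. For $w=0$ there are no such pairs. Fix a strictly order-reversing function $\ell:P\to(0,\infty)$.

If $w=1$, then $T$ is a root with at most two leaves. Give $(u,\rt)$ the interval $[-\ell(u),\ell(u)]$. Give $(u,v)$ the interval $[\ell(u),\infty)$ if $v$ is the first leaf, and $(-\infty,-\ell(u)]$ if it is the second. This one supergraph suffices.

Let $w\ge2$. By (T3) and induction, $w-1$ supergraphs suffice for each $T[z]$ with $|z|=1$; we pad with complete graphs if needed. Gluing at depth $1$ gives $w-1\ge1$ supergraphs. They separate all required pairs except possibly the crossed pairs with $v=\rt$. These are separated by the supergraph that assigns $(-\infty,\ell(u)]$ to $(u,\rt)$, and $[\ell(u),\infty)$ to $(u,v)$ for $v\ne\rt$.
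\end{proof}

\subsection{The Product of Two Trees}

Now let both factors be trees, say $T$ and $T'$. The \emph{corner} of the crossed pair $\{(u,v^+),(u^+,v)\}$ is $(|u|,|v|)$.

\begin{lemma}\label{lem:gadgets}
Let $i,j\ge0$. The graph $\Comp(T\times T')$ has the following interval supergraphs.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A supergraph $H_{i,j}$ that separates the crossed pairs with corner $(i,j')$, $j'\ge j$, or $(i',j)$, $i'\ge i$. If $\beta(T')\le j+1$, it also separates all pairs with incomparable second coordinates.
\item If $\beta(T)\le i+1$, a supergraph $H'_{i,j}$ that separates the crossed pairs with corner $(i',j)$, $i'\ge i$, and all pairs with incomparable first coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
For a node $z$, give each child of $z$ a sign, using opposite signs if there are exactly two children. Every $v>z$ inherits the sign $s(v)\in\{\pm1\}$ of the child below it. If the subtree at $z$ has $\beta\le1$, then by (T2) its incomparable nodes have opposite signs. Depths below are always measured in the whole tree.

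(a) Put $\ell(u)=1/(|u|+2)$. For $z\in T'$ of depth $j$, assign intervals on $T\times T'[z]$ by the following table.
\[
\begin{array}{c|ccc}
 & |u|<i & |u|=i & |u|>i\\ \hline
v=z & \R & \R & [-\ell(u),\ell(u)]\\
v>z & s(v)\cdot[1,\infty) & s(v)\cdot[\,|v|,\infty) & s(v)\cdot[\ell(u),|v|\,]
\end{array}
\]
Let $(u,v)\le(u',v')$. If $v>z$, both intervals contain $s(v)|v'|$ when $|u|\le i$, and both contain $s(v)$ when $|u|>i$. If $v=z$ and $|u|>i$, both contain $\ell(u')$ or both contain $-\ell(u')$. In the remaining case the first interval is $\R$. So this is a supergraph.

Consider a crossed pair with $v\ge z$. Suppose $|u|=i$. The points assigned to $(u,v^+)$ have absolute value at least $|v^+|$, while those assigned to $(u^+,v)$ have absolute value at most $\max\{|v|,1/2\}<|v^+|$. Suppose instead that $|u|>i$ and $v=z$. Then the corresponding bounds are $\ell(u)$ and $\ell(u^+)<\ell(u)$. In both cases the pair is separated. Vertices whose second coordinates have opposite signs are separated too. Now glue at depth $j$ and use (T3).

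(b) For $z\in T$ of depth $i$, assign intervals on $T[z]\times T'$ as follows.
\[
\begin{array}{c|cc}
 & |v|\le j & |v|>j\\ \hline
u=z & \R & [-1,1]\\
u>z & s(u)\cdot[\,|u|+1,\infty) & s(u)\cdot[1,|u|+1]
\end{array}
\]
Let $(u,v)\le(u',v')$. If $|v|>j$, both intervals contain $1$ or both contain $-1$. If $|v|\le j$ and $u>z$, both contain $s(u)(|u'|+1)$. Otherwise the first interval is $\R$. So this is a supergraph.

In a crossed pair with $u\ge z$ and $|v|=j$, the points of $(u,v^+)$ have absolute value at most $|u|+1$, and those of $(u^+,v)$ have absolute value at least $|u^+|+1$. Opposite signs are again separated. Glue at depth $i$ in the first coordinate and use (T3).
\end{proof}

\begin{lemma}\label{lem:two}
Let $k=w(T')$. Suppose that $1\le\beta(T)\le k$, and that $\beta(T)$ and $\beta(T')$ are not both equal to $k$. Then $\boxi(\Comp(T\times T'))\le k$.
\end{lemma}

\begin{proof}
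Since $e(T')\le k$, every corner has second entry at most $k-1$. The graph $H_{l,l}$ separates every crossed pair whose corner has smaller entry $l$.

Suppose $\beta(T')\le k-1$. Use $H_{l,l}$ for $0\le l\le k-2$, together with $H'_{k-1,k-1}$. These cover all corners. The last graph separates incomparable first coordinates. Incomparable second coordinates are separated by $H_{k-2,k-2}$ if $k\ge2$, and they do not occur if $k=1$.

Otherwise $1\le\beta(T)\le k-1$, so $k\ge2$. Use $H_{l,l}$ for $0\le l\le k-3$, together with $H'_{k-2,k-2}$ and $H_{k-2,k-1}$. The last two graphs cover the corners $(i',k-2)$ and $(i',k-1)$ with $i'\ge k-2$. They also separate incomparable first and second coordinates, respectively.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:trees}.}
Write $w_i=w(T_i)$, $\beta_i=\beta(T_i)$ and $W=w_2+\dots+w_r$.

With $k=w_1+1$, Lemma~\ref{lem:exist} gives each $T_i$ a $(w_i,k)$-system. By Lemma~\ref{lem:system}, the boxicity is at least $W$. If $\varepsilon=1$, take $k=\beta_1$ instead. Then $T_1$ has a $(k,k)$-system, and each other $T_i$ still has a $(w_i,k)$-system. So the boxicity is at least $W+1$.

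By Lemma~\ref{lem:add}, the boxicity is at most $\boxi(\Comp(T_1))+W$. This is $W$ if $\beta_1=0$, and at most $W+1$ in any case. It remains to treat $\beta_1\ge1$ with $\varepsilon=0$. Then some $i\ge2$ has $w_i\ge\beta_1$ and does not satisfy $w_i=\beta_i=\beta_1$. Lemma~\ref{lem:two} gives $\boxi(\Comp(T_1\times T_i))\le w_i$. Adding the other factors by Lemma~\ref{lem:add} gives the bound $W$.\hfill$\square$

\section{The Boxicity of Power Graphs of Arbitrary Groups}\label{sec:groups}

\subsection{The Upper Bound from Trees}

\noindent\textit{Proof of Theorem~\ref{thm:groups}.}
Every member of $T_i$ is cyclic of prime power order, so its subgroups form a chain. Hence $T_i$ is a tree. Sending a cyclic subgroup to the tuple of its $\pi_i$-parts identifies $\C(G)$ with an induced subposet of $\prod_iT_i$. A subgroup $H_1\times\dots\times H_r$ as in the statement makes $\prod_i\C(H_i)$ an induced subposet of $\C(G)$. Both claims follow from Theorem~\ref{thm:trees}, because $\Phi$ depends only on the values of $w$ and $\beta$.\hfill$\square$

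\medskip
\noindent\textit{Proof of Corollary~\ref{cor:exp}.}
The tree $T_p$ of cyclic $p$-subgroups has height $e_p$. It is a chain exactly when $G$ has a normal cyclic Sylow $p$-subgroup. By (T1), $w(T_p)=e_p$ for a chain, and $w(T_p)\le e_p+1$ otherwise. Start with a tree of height $M(G)$, which contributes $0$ if it is a chain and $1$ otherwise, and add the others by Lemma~\ref{lem:add}. This proves the first claim.

If $k\ge3\rho(G)$, then $G^k$ contains $\prod_p(\Z_{p^{e_p}}\times\Z_p\times\Z_p)$. In the factor for $p$, the $p^2$ cyclic subgroups $\langle(1,a,a')\rangle$ are distinct and all contain $\langle(p,0,0)\rangle$. So its tree has $w=\beta=e_p+1$, and $\Phi=E(G)-M(G)+\rho(G)$. The first claim, applied to $G^k$, gives the matching upper bound.\hfill$\square$

\begin{remark}\label{rem:old}
It is shown in~\cite{CGS} that a noncyclic $p$-group of exponent $p^e$ has $h_3=e-1$ when $p$ is odd, and $h_2\le h_3+1$ when $p=2$. So $w=\beta=e+1$ in the first case, and $\beta=h_3+2$ in the second. Substituting these values into $\Phi$ gives Theorem~\ref{thm:old}.
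\end{remark}

\subsection{The Upper Bound from Cyclic Subgroups}\label{sec:local}

The bound from trees pays for every prime separately. We now let many primes share one dimension. Say that a set $A$ \emph{isolates $p$ in $Q$} if $A\cap Q=\{p\}$. A family of subsets of a set $\Pi$ is \emph{$s$-isolating} if, whenever $p\in Q\subseteq\Pi$ and $|Q|\le s$, some member isolates $p$ in $Q$. The singletons form such a family for every $s$. The next construction is due to Kautz and Singleton~\cite{KS}.

\begin{lemma}\label{lem:isolate}
For $s\ge1$, every set $\Pi$ has an $s$-isolating family of size $O(s^2+|\Pi|^{1/5})$.
\end{lemma}

\begin{proof}
Let $q$ be the least prime above $\max\{9s,|\Pi|^{1/10}\}$. Identify $\Pi$ with a set of polynomials of degree at most $9$ over $\F_q$. Take the $q^2$ sets $\{f\in\Pi:f(a)=a'\}$ with $a,a'\in\F_q$. Given $f\in Q$ with $|Q|\le s$, there are fewer than $q$ points at which another member of $Q$ agrees with $f$. Any other point $a$, with $a'=f(a)$, gives a set that isolates $f$.
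\end{proof}

Let $\lambda(X)$ be the position of $X$ in a linear extension of $\C(G)$. For a set $A$ of primes and $j\ge1$, we define two interval supergraphs of $\Comp(\C(G))$.
\begin{itemize}
\item The cyclic $p$-subgroups with $p\in A$, together with the trivial subgroup, form a tree with intervals $J(\cdot)$. In $K_A$, give $X$ the interval $J(X_p)$ if $p$ is the only prime of $A$ dividing $|X|$. If $|X|$ is divisible by no prime of $A$, or by more than one, give it $\R$.
\item In $L_{A,j}$, give $X$ the interval $(-\infty,\lambda(X)]$ if $v_p(X)\ge j$ for some $p\in A$, and the interval $[\lambda(X),\infty)$ otherwise.
\end{itemize}
Let $X\le Y$. If neither has the interval $\R$ in $K_A$, then both involve the same prime $p\in A$, and $J(Y_p)\subseteq J(X_p)$. If their intervals in $L_{A,j}$ point in different directions, they are $[\lambda(X),\infty)$ and $(-\infty,\lambda(Y)]$, which meet. So both are indeed supergraphs.

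Put $m(X)=\max_pv_p(X)$. Unless stated otherwise, $\lambda$ sorts first by $m(X)$ and then by $|X|$, with ties broken arbitrarily.

\begin{lemma}\label{lem:witness}
Let $X,Y\in\C(G)$ be incomparable with $\lambda(Y)<\lambda(X)$, and let $b=b(G)$. There is a prime $p$ for which one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X_p$ and $Y_p$ are incomparable. Then $K_A$ separates $X$ and $Y$ whenever $A$ isolates $p$ in the set of prime divisors of $|X||Y|$. This set has size at most $2b+2$.
\item $j=v_p(X)+1$ is at most $\min\{v_p(Y),b+1\}$. Then $L_{A,j}$ separates $X$ and $Y$ whenever $A$ isolates $p$ in $\{p\}\cup\{q:v_q(X)\ge j\}$. This set has size at most $2+b/j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p$ with $Y_p\not\le X_p$. If $X_p$ and $Y_p$ are incomparable, we are in case (a). Otherwise $v_p(X)<v_p(Y)\le m(Y)\le m(X)$. So $p$ does not attain the maximum for $X$, and~\eqref{eq:b} gives $v_p(X)\le b$. This is case (b). The separation claims follow from the definitions, and the size bounds follow from~\eqref{eq:b}.
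\end{proof}

Using singletons for $A$, we obtain in particular
\begin{equation}\label{eq:single}
\boxi(\Pow(G))\le\sum_{p\in\pi(G)}\bigl(1+\min\{e_p,b+1\}\bigr).
\end{equation}

\noindent\textit{Proof of Theorem~\ref{thm:local}.}
Put $B=b+1$, and let $\kappa(s)$ be the least size of an $s$-isolating family on $\pi(G)$. Since $2+b/j\le3B/j$ for $j\le B$, Lemma~\ref{lem:witness} gives
\[
\boxi(\Pow(G))\le\kappa(2B)+\sum_{j=1}^{B}\kappa(3B/j).
\]

(i) Theorem~\ref{thm:rho} gives $\rho(G)^{1/5}=O(B)$. By Lemma~\ref{lem:isolate}, the right side is $O\bigl(B^2+\sum_{j\le B}(B^2/j^2+B)\bigr)=O(B^2)$.

(ii) Now $\rho(G)=O(B)$. Bound the first term and the terms with $j\le\sqrt B$ by $\rho(G)$ each. By Lemma~\ref{lem:isolate}, the others add up to $O\bigl(\sum_{j>\sqrt B}B^2/j^2+B^{6/5}\bigr)$. The total is $O(B^{3/2})$.

(iii) Let $N_1,\dots,N_h$ be the factors of the Fitting series, and write $\exp(N_i)=\prod_pp^{e_{p,i}}$. Then $e_p\le\sum_ie_{p,i}$. The nilpotent group $N_i$ has an element of order $\exp(N_i)$, and hence so does $G$. By~\eqref{eq:b}, $\rho(N_i)\le b+1$ and $\sum_p\min\{e_{p,i},b+1\}\le2b+1$. Sum over $i$ and apply~\eqref{eq:single}.\hfill$\square$

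\section{The Boxicity for Symmetric and Alternating Groups}\label{sec:sym}

\subsection{Two Facts on Matchings}

\begin{theorem}[Drisko~\cite{Drisko}; see also~\cite{AB}]\label{thm:drisko}
Given $2r-1$ matchings of size $r$ in a bipartite graph, one can choose $r$ pairwise disjoint edges, each from a different one of the matchings.
\end{theorem}

The next lemma turns an optimal assignment, which jumps as the weights vary, into thresholds that vary continuously. The thresholds are the marginal values of the assignment problem; compare~\cite{Leonard}.

\begin{lemma}\label{lem:assign}
Let $\Pi$ be a set with $|\Pi|\ge t$. There is a continuous map $g:\R^{[t]\times\Pi}\to\R^t$ with the following property. For every matrix $W$ there is an injection $\theta:[t]\to\Pi$ such that
\[
W_{i,q}\le g_i(W)\le W_{i,\theta(i)}\qquad\text{for all }i\in[t]\text{ and }q\in\Pi\setminus\im\theta .
\]
\end{lemma}

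\begin{proof}
Let $\mu(W)$ be the maximum of $\sum_iW_{i,\theta(i)}$ over all injections, and let $\theta$ attain it. Let $\mu_i(W)$ be the same maximum with row $i$ deleted. Put $g_i=\mu-\mu_i$, which is continuous. Restricting $\theta$ gives $\mu_i\ge\mu-W_{i,\theta(i)}$, which is the upper bound.

Let $q\notin\im\theta$, and let $\theta'$ attain $\mu_i$. We may assume $q\notin\im\theta'$, for the following reason. If $q\in\im\theta'$, follow the path from $q$ that alternates between edges of $\theta'$ and $\theta$. It avoids row $i$, and it ends at a column outside $\im\theta'$. Exchange the values of $\theta$ and $\theta'$ on the rows of this path. This gives two injections with the same combined weight, so both are again optimal, and the second avoids $q$.

Extending $\theta'$ by $i\mapsto q$ now gives $\mu\ge\mu_i+W_{i,q}$, which is the lower bound.
\end{proof}

\subsection{The Lower Bound}

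\begin{lemma}\label{lem:An}
Let $k=2m+1\ge5$ be prime, and let $x\ge3$ be an integer with $3kx\le n$. Let $N$ be the number of odd primes up to $x$, and assume $m\le N/4$. Then
\[
\boxi(\Pow(A_n))>\tfrac18\min\{N,m^2\}.
\]
\end{lemma}

\begin{proof}
Suppose there is a representation in $\R^d$ with $t=2d\le\frac14\min\{N,m^2\}$. Let $\Pi$ be the set of odd primes up to $x$. For each $S\subseteq[n]$ with $|S|\in\Pi$, fix a cycle $\gamma_S\in A_n$ with support $S$. Write its box as $\prod_s[L_s(S),R_s(S)]$, and put
\[
\phi_{2s-1}(S)=C+L_s(S),\qquad\phi_{2s}(S)=C-R_s(S),
\]
where $C$ is large enough to make all these values positive.

It suffices to find such a set $U$ and a nonempty family $\mathcal F$ of such sets with three properties:
\begin{enumerate}[label=(\arabic*)]
\item $U$ and the members of $\mathcal F$ are pairwise disjoint;
\item the members of $\mathcal F$ have distinct sizes;
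\item for each $i\in[t]$, some $S\in\mathcal F$ has $\phi_i(S)\ge\phi_i(U)$.
\end{enumerate}
Indeed, put $\gamma=\prod_{S\in\mathcal F}\gamma_S$. By (1) and (2), each $\gamma_S$ with $S\in\mathcal F$ is a power of $\gamma$, so its box meets the box of $\gamma$. By (1), $\gamma$ and $\gamma_U$ are distinct and nonadjacent, so their intervals are disjoint in some coordinate $s$. If that of $\gamma$ is on the left, then $L_s(S)<L_s(U)$ for all $S\in\mathcal F$. If it is on the right, then $R_s(S)>R_s(U)$ for all $S\in\mathcal F$. Both contradict (3).

\medskip
\noindent\emph{Step 1: disjoint regions with equal thresholds.}
For $z\in\Delta$, with $\zeta$ as in Lemma~\ref{lem:tverberg}, define
\[
\psi(z,S)=\min\Bigl\{\zeta(z),\min_{s\in S}z_s\Bigr\},\qquad
W(z)_{i,p}=\max_{|S|=p}\phi_i(S)\psi(z,S)\quad(i\in[t],\ p\in\Pi).
\]
The map $z\mapsto g(W(z))$, with $g$ from Lemma~\ref{lem:assign}, is continuous. Also $k(2x+t+2)\le3kx\le n$, since $t\le x/4$. Lemma~\ref{lem:tverberg} therefore gives points $z^1,\dots,z^k$ with disjoint supports, a common value of $g(W(\cdot))$, and a common value $\zeta>0$. Let $\theta_l$ be the injection of Lemma~\ref{lem:assign} for $W(z^l)$.

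For each $i$ and $l$, choose a set $S_{i,l}$ of size $\theta_l(i)$ that attains $W(z^l)_{i,\theta_l(i)}$. For each $a\in[k]$, choose an $x$-element set $Z_a$ of positions at which $z^a$ is at least $\zeta$. If $U\subseteq Z_a$ and $q=|U|\in\Pi\setminus\im\theta_a$, then
\[
0<\zeta\phi_i(U)\le W(z^a)_{i,q}\le g_i(W(z^a))=g_i(W(z^l))\le\phi_i(S_{i,l})\psi(z^l,S_{i,l}).
\]
Since $\psi\le\zeta$, it follows that for every such $U$ and all $i,l$,
\begin{equation}\label{eq:dominate}
S_{i,l}\subseteq\supp z^l\qquad\text{and}\qquad\phi_i(S_{i,l})\ge\phi_i(U).
\end{equation}

\noindent\emph{Step 2: choosing $U$.}
Let $\Lambda=\{m+1,\dots,2m\}$. For $p\in\Pi$, let $\nu(p)$ count the indices $l\in\Lambda$ with $p\in\im\theta_l$. Since $\sum_p\nu(p)=tm$, at least $N/2$ primes have $\nu(p)\le2tm/N$. As $t+m\le N/2$, we can choose distinct primes $q_1,\dots,q_m$ among them with $q_a\notin\im\theta_a$. Put $Q=\{q_1,\dots,q_m\}$, and choose $U_a\subseteq Z_a$ of size $q_a$ for each $a\in[m]$.

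Partition $[t]$ into sets $I_1,\dots,I_m$ so that, for $i\in I_a$, the set $U_a$ maximises $\phi_i$ among $U_1,\dots,U_m$. Let $c_a$ count the pairs $(i,l)\in I_a\times\Lambda$ with $\theta_l(i)\in Q$. Then
\[
\sum_{a=1}^m\bigl(2|I_a|+c_a\bigr)=2t+\sum_{q\in Q}\nu(q)\le2t+\frac{2tm^2}{N}\le m^2 .
\]
Fix $a$ with $2|I_a|+c_a\le m$, and put $U=U_a$.

\medskip
\noindent\emph{Step 3: choosing $\mathcal F$.}
At least $m-c_a\ge2|I_a|$ indices $l\in\Lambda$ satisfy $\theta_l(I_a)\cap Q=\emptyset$. Each of them gives a matching of $I_a$ into $\Pi\setminus Q$. By Theorem~\ref{thm:drisko}, there are distinct indices $l(i)\in\Lambda$, for $i\in I_a$, such that the primes $\theta_{l(i)}(i)$ are distinct and lie outside $Q$. (If $I_a$ is empty, there is nothing to choose.) Put
\[
\mathcal F=\{U_{a'}:a'\in[m],\ a'\ne a\}\cup\{S_{i,l(i)}:i\in I_a\}.
\]
This family is nonempty because $m\ge2$. The set $U$ and the members of $\mathcal F$ lie in the supports of different points $z^l$, which gives (1). The choice of primes gives (2). Property (3) holds for $i\in I_a$ by~\eqref{eq:dominate}, and for $i\in I_{a'}$ with $a'\ne a$ by taking $S=U_{a'}$.
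\end{proof}

\subsection{The Order of Growth}

\noindent\textit{Proof of Theorem~\ref{thm:sym}.}
Let $n$ be large, and put $x=\lfloor(n^2\log n)^{1/3}\rfloor$. By Chebyshev's estimates, both the number of primes up to $x$ and the quantity $(n/x)^2$ are $\Theta((n/\log n)^{2/3})$. Choose a prime $k$ between $n/(6x)$ and $n/(3x)$. Lemma~\ref{lem:An} then gives the lower bound for $A_n$, and hence for $S_n$.

For the upper bound we apply Lemma~\ref{lem:witness} to $S_n$, where $p^{e_p}\le n$. Primes above $\sqrt n$ have $e_p\le1$. Separating the primes below $n^{1/3}$ from the others shows that
\begin{equation}\label{eq:smallprimes}
\sum_{p\le\sqrt n}e_p=O(\sqrt n/\log n).
\end{equation}
For each $p\le x$, use $K_{\{p\}}$ and $L_{\{p\},j}$ for $1\le j\le e_p$. By~\eqref{eq:smallprimes}, these are $O((n/\log n)^{2/3})$ graphs.

The distinct primes dividing the order of a permutation have sum at most $n$, because each divides a cycle length. So at most $n/x$ of them exceed $x$. Take a $(2n/x)$-isolating family on the primes in $(x,n]$, and use $K_A$ and $L_{A,1}$ for each member $A$. By Lemma~\ref{lem:isolate}, these are $O((n/x)^2+n^{1/5})$ graphs. They separate every pair whose prime $p$ in Lemma~\ref{lem:witness} exceeds $x$, since then $j=1$ in case (b). This proves the upper bound for $S_n$, and hence for $A_n$.

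Finally, the sum of the first $r$ primes has order $r^2\log r$, so $\sigma(S_n)=O(\sqrt{n/\log n})$. For solvable $H\le S_n$, Theorem~\ref{thm:rho} gives $\rho(H)=O(\sqrt{n/\log n})$. By~\eqref{eq:single} and~\eqref{eq:smallprimes},
\[
\boxi(\Pow(H))\le2\rho(H)+O(\sqrt n/\log n)=O\bigl(\sqrt{n/\log n}\bigr).
\]
This completes the proof.\hfill$\square$

\section{Hardness for Supersolvable Groups}\label{sec:np}

\noindent\textit{Proof of Theorem~\ref{thm:np}.}
We reduce from 3-SAT. Take a formula in variables $\xi_1,\dots,\xi_n$, and add the clauses $\xi_i\vee\neg\xi_i$. Let $m$ be the resulting number of clauses. On $A=\F_2^{n+1}$, with coordinates $a_0,\dots,a_n$, define the linear forms
\[
\chi_{\xi_i}(a)=a_0+a_i,\qquad\chi_{\neg\xi_i}(a)=a_i .
\]
Call a nonzero $a\in A$ \emph{good} if every clause contains a literal $l$ with $\chi_l(a)=0$. The added clauses force a good element to have $a_0=1$. Hence good elements correspond exactly to satisfying assignments.

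Let $p_1,\dots,p_m$ be the first $m$ odd primes. Let $V_j$ be a direct sum of copies of $\F_{p_j}^2$, one for each literal $l$ of the $j$-th clause, and let $a\in A$ act on that copy by $(-1)^{\chi_l(a)}$. Put
\[
V=V_1\times\dots\times V_m,\qquad G=V\rtimes A .
\]
The group $G$ is supersolvable and metabelian, with elementary abelian Sylow subgroups. The forms $\chi_l$ have no common nonzero root, so $A$ acts faithfully on $V$. Therefore $G$ acts faithfully, by maps $y\mapsto\pm y+c$, on the disjoint union of one copy of $\F_{p_j}$ for each coordinate of each $V_j$. This action has degree at most $6\sum_jp_j$, and generators can be written down in polynomial time. We show that $\boxi(\Pow(G))\ge2m+1$ if and only if the formula is satisfiable.

Suppose that $a$ is good. It centralises a subgroup $W_j\cong\Z_{p_j}^2$ of each $V_j$. Since $a$ acts nontrivially on $V$, it has at least three conjugates $u_1,u_2,u_3$ under $V$, and they all centralise $W=\prod_jW_j$. Consider the subgroups $\langle u\rangle\times Z$ with $u\in\{1,u_1,u_2,u_3\}$ and $Z\in\C(W)$. They form a product of $m+1$ trees, each with $w=\beta=2$. By Theorem~\ref{thm:trees}, $\boxi(\Pow(G))\ge2m+1$.

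Now suppose that no element is good. Each involution of $G$ acts on $V$ as a nonzero element of $A$, and so it inverts some $V_j$. For each subgroup $U$ of order $2$, fix such an index $j(U)$. No cyclic subgroup containing $U$ has order divisible by $p_{j(U)}$.

We construct $2m$ interval supergraphs. Let $\lambda$ be a linear extension of $\C(G)$ that lists the subgroups of odd order first. Using this $\lambda$, take the $m$ graphs $L_{\{p_j\},1}$ from Section~\ref{sec:local}. Next, fix $j$. Give the subgroups of order $p_j$ distinct positive numbers, and give the subgroups $U$ of order $2$ with $j(U)=j$ distinct negative numbers. Define $K'_j$ by assigning to $X\in\C(G)$:
\begin{itemize}
\item the number of $X_{p_j}$, as a one-point interval, if $X_{p_j}\ne1$;
\item the number of $X_2$, as a one-point interval, if $X_2\ne1$ and $j(X_2)=j$;
\item $[0,\infty)$, if $X_{p_j}=1$, $X_2\ne1$ and $j(X_2)\ne j$;
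\item $\R$, if $X_{p_j}=X_2=1$.
\end{itemize}
These cases are exhaustive and mutually exclusive. If $X\le Y$, the interval of $Y$ is contained in that of $X$. So $K'_j$ is a supergraph.

Let $X$ and $Y$ be incomparable with $\lambda(Y)<\lambda(X)$, and choose $p$ with $Y_p\not\le X_p$. If $p=p_j$, the pair is separated by $L_{\{p_j\},1}$ when $X_p=1$, and by $K'_j$ when $X_p\ne1$. If $p=2$, then $Y_2\ne1$. The choice of $\lambda$ gives $X_2\ne1$, and $X_2\ne Y_2$. In $K'_{j(X_2)}$, the subgroup $X$ receives a negative point, while $Y$ receives a different point or $[0,\infty)$. So this pair is separated too, and $\boxi(\Pow(G))\le2m$.\hfill$\square$

\end{document}
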